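\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Dynamically stabilized decoherence-free subspaces of interacting fermions: exponential convergence and the sharp finite-bias limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An electron reservoir can drive a nanostructure into a decoherence-free subspace (DFS). For exact non-Markovian fermionic dynamics, this has been studied mainly in noninteracting models. In this work, we treat any finite number of levels, any number-conserving interaction and any coupling strength, for a class of spectral densities $J(\omega)$ that includes the Lorentzian. For an empty reservoir, every state converges exponentially to unitary motion in an explicit DFS. At a large finite bias $\mu<0$, the probability of being outside this DFS is asymptotically $\delta=\int_{-\infty}^{\mu}J(\omega)d\omega/(2\pi\omega^{2})$ per channel, whatever the interaction and the initial state, at all times beyond $O(\ln|\mu|)$. Encoded states survive for times at least of order $1/\delta$. We also prove that no encoding, ancillas or driving of bounded strength can lower this leading-order leakage.
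\end{abstract}
\maketitle

\section{Introduction}

Contact with an environment usually destroys quantum superpositions, but some superpositions may be invisible to it. They span a decoherence-free subspace (DFS) \cite{Zurek82,Zanardi97,Lidar98}. Such subspaces have been demonstrated with photons and trapped ions \cite{Kwiat00,Kielpinski01}. In electronic systems they appear as dark states, for which the tunneling amplitudes to a lead interfere destructively \cite{Michaelis06,Donarini19}. A DFS is particularly useful when it is attractive, so that the environment itself brings the system into it.

For Markovian dynamics, both existence \cite{Lidar98,Karasik08} and attractivity \cite{Ticozzi08,Kraus08} of a DFS can be decided from the Hamiltonian and the Lindblad operators. For interacting quantum dots, a Markovian description holds for a flat band at infinite bias \cite{Gurvitz96}. It does not tell us what remains of the DFS when the reservoir has memory and the bias is finite.

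Xiong, Zhang, Tu and Braun \cite{Xiong12} addressed this question with the exact fermionic master equation \cite{Tu08,Jin10}. For two degenerate noninteracting levels, they showed that decoherence-free (DF) states are stabilized when one of two time-dependent rates switches off, and they observed this numerically at large bias. Localized modes \cite{Zhang12} and dark modes \cite{Zhang21} of linear non-Markovian systems were analyzed later. Beyond linear systems, Ref.~\cite{Zhang19} gave a sufficient condition for attractivity of a subspace under a memory-kernel equation derived in the Born approximation. The invariance of a dark state in a vacuum reservoir does not depend on the spectral density (see, e.g., Ref.~\cite{Ali26}), but invariance implies neither attractivity nor stability against a Fermi sea. The rigorous steady-state results of Refs.~\cite{Jaksic02,Cornean14} require weak coupling or weak interaction. Finally, studies of the spin-boson model show that virtual excitations limit the fidelity of qubit reset \cite{Tuorila19}, and that driving can reduce this error \cite{Ortega26}.

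In this work, we solve the stabilization problem for interacting fermions directly from the total Hamiltonian. We first show that, for an empty reservoir, the largest DFS attracts every state exponentially fast [Eq.~(\ref{resultA})]. Our main result concerns finite bias. The leakage out of the DFS then takes a universal value, uniformly in time [Eq.~(\ref{resultB})], and coherence inside the DFS lasts for at least a time proportional to the inverse leakage [Eq.~(\ref{resultC})]. We further show that this value is a lower bound for every encoding and every bounded control [Eq.~(\ref{resultD})]. Neither the interaction nor the coupling is assumed to be weak. To our knowledge, these statements have not been obtained before for interacting systems with reservoir memory.

The rest of the paper proceeds as follows. Section~II recalls the Markovian criterion and defines the dark subspace. Section~III introduces the model and its exact equations of motion. Section~IV treats the empty reservoir, and Sec.~V treats finite bias. In Sec.~VI we prove the lower bound and apply the results to a spin qubit. Section~VII compares them with the Born-Markov prediction, and Sec.~VIII concludes.

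\section{Dark subspace in the Markovian case}

Consider $N$ fermionic levels $a_i$ with number operator $N_S$. The Hamiltonian $H_S$ commutes with $N_S$ and is otherwise arbitrary. The reservoir is attached to $m\geq1$ orthonormal linear combinations $A_\alpha$ of the $a_i$, so that $\{A_\alpha,A_{\alpha'}^\dagger\}=\delta_{\alpha\alpha'}$. For example, $m=2$ describes the two spin channels of one contact.

In the simplest Markovian description, the Lindblad operators are $A_\alpha$ for loss and $A_\alpha^\dagger$ for gain. A DF state must be an eigenstate of each Lindblad operator present \cite{Karasik08}. These operators are nilpotent, and no state is annihilated by both $A_\alpha$ and $A_\alpha^\dagger$. Hence one of the two processes must be absent. If only loss remains, the states that stay dark at all times form the subspace
\begin{equation}
\mathcal{D}=\{\psi:\ A_\alpha H_S^{k}\psi=0\ \text{ for all }\alpha\text{ and }k\geq0\}.
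\label{dark}
\end{equation}
Let $P$ be its projector and $Q=1-P$. Then $P$ commutes with $H_S$ and $N_S$, and $A_\alpha P=[A_\alpha,H_S]P=0$. Moreover, for some $c>0$,
\begin{equation}
\sum_\alpha\int_0^1 e^{iH_Ss}A_\alpha^\dagger A_\alpha e^{-iH_Ss}\,ds\geq c\,Q .
\label{gram}
\end{equation}
Indeed, the left side is a positive semidefinite matrix whose kernel is $\mathcal{D}$, by analyticity in $s$.

We discuss negative bias throughout. A particle-hole transformation gives the corresponding results for positive bias, with $A_\alpha^\dagger$ in place of $A_\alpha$ in Eq.~(\ref{dark}).

\section{Exact equations of motion}

Each channel has reservoir modes $c_\alpha(\omega)$ and coupling $V(\omega)=\sqrt{J(\omega)/2\pi}$. For a function $h(\omega)$ we define
\begin{align}
B_\alpha[h]&=\int h\,V c_\alpha\,d\omega,\qquad g_h(\tau)=\int h\,V^2e^{-i\omega\tau}d\omega,\nonumber\\
H_I[h]&=\sum_\alpha\big(A_\alpha^\dagger B_\alpha[h]+\text{H.c.}\big),
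\end{align}
and we omit $h$ when $h=1$. The anticommutation relations give $\|B_\alpha[h]\|^2=\int|h|^2V^2d\omega$. The total Hamiltonian is $H=H_S+H_B+H_I$, where $H_B=\sum_\alpha\int\omega c_\alpha^\dagger c_\alpha d\omega$. We make two assumptions on the integrable function $J$:
\begin{enumerate}
\item[(i)] $J(\omega)>0$ for all $\omega$, and $|g(\tau)|\leq g_0e^{-\nu|\tau|}$ for some $\nu>0$.
\item[(ii)] $|\omega|^pJ(\omega)\to J_\infty\in(0,\infty)$ as $|\omega|\to\infty$, for some $p>1$.
\end{enumerate}
The Lorentzian $J=\Gamma d^2/[(\omega-\epsilon_0)^2+d^2]$ of Ref.~\cite{Xiong12} satisfies both for all $\Gamma,d>0$, with $\nu=d$ and $p=2$. We write $b=\|B_\alpha\|$ and $\gamma=\int_0^\infty|g|d\tau$.

Initially the system is in any state $\rho(0)$ that commutes with fermion parity. The reservoir is uncorrelated with it and has the Fermi distribution $f(\omega)=1/(e^{\beta(\omega-\mu)}+1)$, with $0<\beta\leq\infty$ fixed. We represent the total state by a unit vector $\Omega$, using a purification for the system and the Araki-Wyss representation \cite{Araki64} for the reservoir. There $H_B$ stands for the generator of the free reservoir motion. We put $U(t)=e^{-iHt}$ and $U_0(t)=e^{-i(H_S+H_B)t}$.

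For operators $X(t)=U^\dagger(t)XU(t)$, the Heisenberg equations give
\begin{subequations}
\begin{align}
i\dot A_\alpha(t)&=[A_\alpha,H_S](t)+B_\alpha(t),\label{eomA}\\
B_\alpha[h](t)&=B_\alpha[he^{-i\omega(t-s)}](s)\nonumber\\
&\quad-i\int_s^t g_h(t-s')A_\alpha(s')\,ds' .\label{eomB}
\end{align}
\end{subequations}
The second equation follows by integrating $i\dot c_\alpha=\omega c_\alpha+VA_\alpha$. Both are exact for interacting $H_S$. We call $\xi_\alpha(t)=B_\alpha[e^{-i\omega t}]$ the incoming field.

Below, a vector written without its channel index denotes the $m$-tuple, with $\|y\|^2=\sum_\alpha\|y_\alpha\|^2$. The positive constants $C$ and $r$, and those in $O(\cdot)$, may depend on $H_S$, $A_\alpha$, $J$ and $\beta$. They never depend on time, on the initial state or on $\mu$. The value of $C$ may change from line to line.

\section{DF states for an empty reservoir}

In this section we need only assumption (i). We will prove that for $f=0$ every initial state has a limit $\rho_\infty$, supported in $\mathcal{D}$, such that
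\begin{equation}
\big\|\rho(t)-e^{-iH_St}\rho_\infty e^{iH_St}\big\|_1\leq Ce^{-rt}.
\label{resultA}
\end{equation}
The first two steps are carried out for arbitrary vectors, because they are needed again at finite bias.

\subsection{Particle balance}

Take any vector $\Phi$ and any $\tau>0$. Let $\|\cdot\|_2$ be the $L^2$ norm on $[0,\tau]$, and put
\begin{align*}
q(t)&=\|Q(t)\Phi\|,& y_\alpha(t)&=A_\alpha(t)\Phi,\\
z_\alpha(t)&=B_\alpha(t)\Phi,& \zeta_\alpha(t)&=\xi_\alpha(t)\Phi .
\end{align*}
Note that $\|y\|\leq\sqrt m\,q$. We claim that, with $C$ independent of $\tau$,
\begin{equation}
\|q\|_2\leq C\big(\|\Phi\|+\|\zeta\|_2\big).
\label{exposure}
\end{equation}

By Eq.~(\ref{eomB}), $z=\zeta-i\,g*y$, where $*$ denotes convolution over $[0,t]$. Hence $\|z\|_2\leq\|\zeta\|_2+\gamma\|y\|_2$. The particle number obeys $\frac{d}{dt}\langle\Phi,N_S(t)\Phi\rangle=2\,\mathrm{Im}\langle y,z\rangle$. We integrate this over $[0,\tau]$ and use $0\leq N_S\leq N$. With $\hat y(\omega)=\int_0^\tau e^{i\omega t}y\,dt$, this gives
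\begin{equation}
\int\frac{d\omega}{2\pi}J(\omega)\|\hat y(\omega)\|^2\leq N\|\Phi\|^2+2\|y\|_2\|\zeta\|_2 .
\label{balance}
\end{equation}
This is the positive-kernel estimate familiar from Volterra equations \cite{Gripenberg90}. The interaction has dropped out of it.

Next we bound $q$ in terms of $y$. Since $\|H_IU(t)\Phi\|\leq\sqrt m(\|z\|+b\|y\|)$, Duhamel's formula gives, for $0\leq s\leq1$,
\[
\|A_\alpha U_0(s)U(t)\Phi\|\leq\|y_\alpha(t+s)\|+C\!\int_t^{t+1}\!\!(\|y\|+\|z\|)\,dt'.
\]
Together with Eq.~(\ref{gram}), this yields $q(t)^2\leq C\int_t^{t+1}(\|y\|^2+\|z\|^2)dt'$. We integrate up to $\tau-1$ and use $q\leq\|\Phi\|$ on the remaining interval. The result is
\begin{equation}
\|q\|_2^2\leq C\big(\|\Phi\|^2+\|y\|_2^2+\|\zeta\|_2^2\big).
\label{observe}
\end{equation}

Because $J$ decays, Eq.~(\ref{balance}) does not control the high frequencies of $y$. For these we use Eq.~(\ref{eomA}) and $[A_\alpha,H_S]=[A_\alpha,H_S]Q$, which give $\|\dot y\|\leq Cq+\|z\|$. By Eq.~(\ref{observe}), there is a constant $C_0$ with
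\[
\|\dot y\|_2^2\leq C_0\big(\|\Phi\|^2+\|y\|_2^2+\|\zeta\|_2^2\big).
\]
Integration by parts gives $|\omega|\,\|\hat y\|\leq2\sqrt m\|\Phi\|+\|\hat{\dot y}\|$. With $\omega_c=2\sqrt{C_0}$, Plancherel's theorem then yields
\[
\int_{|\omega|>\omega_c}\frac{d\omega}{2\pi}\|\hat y\|^2\leq\tfrac12\|y\|_2^2+C\big(\|\Phi\|^2+\|\zeta\|_2^2\big).
\]
On $[-\omega_c,\omega_c]$, the continuous function $J$ has a minimum $J_c>0$. Adding the low frequencies from Eq.~(\ref{balance}), we obtain
\[
\tfrac12\|y\|_2^2\leq\frac{2}{J_c}\|y\|_2\|\zeta\|_2+C\big(\|\Phi\|^2+\|\zeta\|_2^2\big).
\]
Thus $\|y\|_2\leq C(\|\Phi\|+\|\zeta\|_2)$, and Eq.~(\ref{observe}) proves Eq.~(\ref{exposure}).

\subsection{Contraction towards the dark subspace}

The right side of Eq.~(\ref{exposure}) is not small for a nearly dark vector. We now remove this defect. For any vector $\Psi$, let $q(t)=\|Q(t)\Psi\|$ and $n(t)=\|\xi(t)\Psi\|$. Suppose that, for some $q_*,\sigma\geq0$,
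\begin{subequations}
\label{contract}
\begin{equation}
q(0)\leq q_*,\qquad n(s)\leq q_*e^{-\nu s}+\sigma\quad(0\leq s\leq\tau).
\label{hyp}
\end{equation}
We will show that then
\begin{equation}
q(\tau)\leq C\big[q_*(1+\tau)^{-1/2}+\sigma(1+\tau)\big].
\label{concl}
\end{equation}
\end{subequations}

Since $A_\alpha P=0$, Duhamel's formula reads
\begin{align}
QU(t)\Psi&=QU(t)Q\Psi-i\int_0^tQU(t-s)\Phi_s\,ds,\label{duhamel}\\
\Phi_s&=\sum_\alpha A_\alpha^\dagger B_\alpha U_0(s)P\Psi .\nonumber
\end{align}
Here $B_\alpha U_0(s)P=U_0(s)P\xi_\alpha(s)$, so $\|\Phi_s\|\leq\sqrt m\,n(s)$. In particular,
\begin{equation}
q(t)\leq q(0)+\sqrt m\int_0^tn(s)\,ds ,
\label{short}
\end{equation}
which proves Eq.~(\ref{concl}) for $\tau\leq1$.

Now let $\tau>1$. The incoming field commutes with $Q$ and with $A_\alpha^\dagger B_\alpha$. Therefore $\|\xi(t)Q\Psi\|\leq n(t)$ and $\|\xi(t)\Phi_s\|\leq mb\,n(t+s)$. We apply Eq.~(\ref{exposure}) to $Q\Psi$ and to each $\Phi_s$ in Eq.~(\ref{duhamel}). Minkowski's inequality gives
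\begin{align}
\|q\|_2&\leq C\Big[q(0)+\|n\|_2+\int_0^\tau\!\big(n(s)+\|n\|_{L^2(s,\tau)}\big)ds\Big]\nonumber\\
&\leq C\big(q_*+\sigma\tau^{3/2}\big).
\label{l2}
\end{align}

To obtain a pointwise bound, we restart at a time $t_1\in[0,\tau]$. By Eq.~(\ref{eomB}), the incoming field of $U(t_1)\Psi$ satisfies
\begin{align}
\|\xi(s)U(t_1)\Psi\|&\leq n(t_1+s)\nonumber\\
&+\sqrt m\int_0^{t_1}|g(t_1+s-s')|\,q(s')\,ds' .
\label{restart}
\end{align}
With $G(t)=\int_t^\infty|g|$, Eq.~(\ref{short}) for this vector becomes
\[
q(\tau)\leq q(t_1)+m\,(G*q)(t_1)+\sqrt m\int_{t_1}^\tau n(s)\,ds .
\]
Averaging over $t_1$ and using the Cauchy-Schwarz inequality, we find
\[
q(\tau)\leq\Big(1+m\int_0^\infty\! G\Big)\frac{\|q\|_2}{\sqrt\tau}+\frac{\sqrt m}{\tau}\int_0^\tau s\,n(s)\,ds .
\]
Equations (\ref{hyp}) and (\ref{l2}) now give Eq.~(\ref{concl}).

For later use, we record how the reservoir entered. Apart from the number $\nu$ in Eq.~(\ref{hyp}), we used only $J\geq0$, upper bounds on $b$ and on $\int_0^\infty(1+t)|g|dt$, and a positive lower bound on $J$ in $[-\omega_c,\omega_c]$. The frequency $\omega_c$ is fixed by the system and those upper bounds.

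\subsection{Exponential stabilization}

From now on $q(t)=\|Q(t)\Omega\|$, so that $q(t)^2=\mathrm{tr}[Q\rho(t)]$ is the leakage out of $\mathcal{D}$. The vectors $y$ and $z$ also refer to $\Omega$. We keep track of the memory through
\[
E(t)=q(t)+\int_0^te^{-\nu(t-s)}q(s)\,ds .
\]
Suppose that, for some $\Delta\geq0$ and all $t,\ell\geq0$,
\begin{equation}
q(t+\ell)\leq C_1(1+\ell)^{-1/2}E(t)+C_2(1+\ell)\Delta .
\label{step}
\end{equation}
Then, with $C$ and $r$ depending only on $C_1$, $C_2$ and $\nu$,
\begin{equation}
q(t)\leq E(t)\leq C\big[q(0)e^{-rt}+\Delta\big].
\label{iss}
\end{equation}
The proof is an iteration in the spirit of Datko's theorem \cite{Datko72}. Fix $\ell>0$ so large that $eC_1(1+2/\nu)(1+\ell)^{-1/2}\leq1/2$, and put $r=\min(\nu/2,1/\ell)$. Let $Z$ be the supremum of $q(t)/[q(0)e^{-rt}+\Delta]$ on $[0,\tau]$. (If $q(0)=\Delta=0$, then $q=0$ by Eq.~(\ref{step}).) On this interval,
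\[
E(t)\leq(1+2/\nu)Z\,[q(0)e^{-rt}+\Delta].
\]
We use Eq.~(\ref{step}) from time $0$ when $t\leq\ell$, and from time $t-\ell$ otherwise. This gives $Z\leq Z/2+C$. Hence $Z\leq2C$ for all $\tau$, which proves Eq.~(\ref{iss}).

For an empty reservoir, $\xi_\alpha(t)\Omega=0$. By Eq.~(\ref{restart}), the vector $U(t)\Omega$ satisfies Eq.~(\ref{hyp}) with $q_*=CE(t)$ and $\sigma=0$. Thus Eqs.~(\ref{step}) and (\ref{iss}) hold with $\Delta=0$.

It remains to follow the motion inside $\mathcal{D}$. Let $X=PXP$ be Hermitian and parity even, with $\|X\|\leq1$. Define $X_t=e^{-iH_St}Xe^{iH_St}$ and $F(t)=\mathrm{tr}[\rho(t)X_t]$. Since $A_\alpha X_t=X_tA_\alpha^\dagger=0$, we have
\begin{equation}
\dot F=-2\,\mathrm{Im}\langle y,\mathsf Xz\rangle,\qquad\mathsf X=U^\dagger(t)X_tU(t).
\label{fdot}
\end{equation}
Here $z=-i\,g*y$, so $|\dot F|\leq CE(t)^2\leq Ce^{-2rt}$. Therefore $e^{iH_St}P\rho(t)Pe^{-iH_St}$ converges exponentially. The other blocks of $\rho(t)$ have trace norm at most $q(t)$. This proves Eq.~(\ref{resultA}).

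In summary, every trajectory ends in $\mathcal{D}$, and a state that starts in $\mathcal{D}$ has $q=0$ and evolves unitarily. The subspace $\mathcal{D}$ therefore contains all dynamically stabilized DF states, however long the reservoir memory is. The positivity of $J$ cannot simply be omitted, since gaps in $J$ can support localized modes \cite{Zhang12}.

\section{Dynamically stabilized DF states at finite bias}

We now set $\mu=-M$ and define
\begin{equation}
\delta=\delta(M)=\int_{-\infty}^{-M}\frac{d\omega}{2\pi}\frac{J(\omega)}{\omega^2}\simeq\frac{J_\infty}{2\pi(p+1)M^{p+1}} .
\label{delta}
\end{equation}
We will prove that, for all sufficiently large $M$ and all $t\geq0$,
\begin{subequations}
\begin{equation}
\mathrm{tr}[Q\rho(t)]\leq C\big(e^{-2rt}\,\mathrm{tr}[Q\rho(0)]+\delta\big).
\label{resultB0}
\end{equation}
Moreover, there is a time $t_s=O(\ln M)$ such that
\begin{equation}
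\mathrm{tr}[Q\rho(t)]=m\,\delta\,[1+o(1)]\qquad(t\geq t_s).
\label{resultB}
\end{equation}
\end{subequations}
The $o(1)$ tends to zero as $M\to\infty$, uniformly in $t\geq t_s$ and in the initial state.

\subsection{Elimination of the filled modes}

We separate the distant reservoir modes by a two-step Schrieffer-Wolff transformation \cite{Schrieffer66}. Choose a smooth function $0\leq\chi_0\leq1$ that equals $1$ on $[-1/4,1/4]$ and vanishes outside $[-1/2,1/2]$. Put
\[
\chi(\omega)=\chi_0(\omega/M),\qquad h_k(\omega)=[1-\chi(\omega)]/\omega^k .
\]
Let $\epsilon=M^{-a}$, with $a=\min[1/2,(p-1)/2]$. Assumption (ii) gives
\begin{align}
&\|B_\alpha[h_k]\|=O(M^{1-k}\sqrt\delta)\quad(k=0,1,2),\nonumber\\
&\|B_\alpha[\omega\chi]\|=O(\epsilon M),\qquad M\sqrt\delta=O(\epsilon),\nonumber\\
&\textstyle\int\chi|h_1|V^2d\omega=O(M\delta)=O(\epsilon\sqrt\delta).
\label{norms}
\end{align}

We also need the kernels of $h=\chi$, $\chi^2$ and $Mh_1$. Each of these is a fixed smooth function of $\omega/M$, square integrable and with integrable derivatives of all orders $\geq1$. Its Fourier transform $k(u)$ is therefore integrable and decays faster than any power. We have $g_h(\tau)=\int k(u)g(\tau-u/M)du$. Splitting the integral at $|u|=M$ gives
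\begin{equation}
|g_h(\tau)|\leq Ce^{-\nu|\tau|}+\varrho(\tau),
\label{kernel}
\end{equation}
where $\int(1+|\tau|)\varrho\,d\tau$ is smaller than any power of $1/M$.

Write $H_1=H_S+H_I[\chi]$ and $H'=H_1+H_B$, so that $H=H'+H_I[h_0]$. With $K_\alpha=[A_\alpha^\dagger,H_1]=[A_\alpha^\dagger,H_S]-B_\alpha[\chi]^\dagger$, define $R=e^{S}$, where $S=S_1+S_2$ and
\begin{align}
S_1&=-\sum_\alpha\big(A_\alpha^\dagger B_\alpha[h_1]-\text{H.c.}\big),\nonumber\\
S_2&=\sum_\alpha\big(K_\alpha B_\alpha[h_2]-\text{H.c.}\big).
\end{align}
Their norms are $O(\sqrt\delta)$ and $O(\sqrt\delta/M)$, respectively. Using $[B_\alpha[h],H_B]=B_\alpha[\omega h]$ and Eq.~(\ref{norms}), we find, in operator norm,
\begin{align*}
[S_1,H_B]&=-H_I[h_0],\\
[S_1,H_1]&=-\sum_\alpha\big(K_\alpha B_\alpha[h_1]+\text{H.c.}\big)+O(M\delta),\\
[S_2,H_B]&=\sum_\alpha\big(K_\alpha B_\alpha[h_1]+\text{H.c.}\big)+O(\epsilon\sqrt\delta).
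\end{align*}
The error in the second line comes from $\{B_\alpha[h_1],B_\alpha[\chi]^\dagger\}$. That in the third comes from $[K_\alpha,H_B]=B_\alpha[\omega\chi]^\dagger$. The remaining commutators are $[S_2,H_1]=O(\sqrt\delta/M)$ and $[S,H_I[h_0]]=O(M\delta)$.

It follows that $[S,H]=-H_I[h_0]+O(\epsilon\sqrt\delta)$, a bounded operator of norm $O(M\sqrt\delta)$. The Taylor remainder of $e^SHe^{-S}$ beyond first order is at most $\|S\|\,\|[S,H]\|=O(M\delta)$. Hence
\begin{equation}
RHR^\dagger=H'+W,\qquad\|W\|=O(\epsilon\sqrt\delta).
\label{sw}
\end{equation}

The Hamiltonian $H'$ has the spectral density $\chi^2J$, which equals $J$ for $|\omega|\leq M/4$. By Eq.~(\ref{kernel}) and the remark at the end of Sec.~IV~B, the implication (\ref{contract}) holds for $H'$, with a constant independent of $M$ for large $M$.

\subsection{Leakage}

Let $\Psi(t)=U(t)\Omega$, $\widetilde\Psi(t)=R\Psi(t)$ and $\widetilde q(t)=\|Q\widetilde\Psi(t)\|$. Then $|\widetilde q-q|\leq C\sqrt\delta$. The incoming field of $H'$ is $\xi'_\alpha(s)=B_\alpha[\chi e^{-i\omega s}]$. By Eq.~(\ref{norms}),
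\[
\|[\xi'_\alpha(s),R]\|\leq\|[\xi'_\alpha(s),S]\|=O(\epsilon\sqrt\delta).
\]
The modes contained in $\xi'_\alpha$ are almost empty initially:
\begin{equation}
\|\xi'_\alpha(s)\Omega\|^2=\int\chi^2V^2f\,d\omega\leq b^2e^{-\beta M/2}.
\label{thermal}
\end{equation}
We now use Eq.~(\ref{eomB}) with $h=\chi e^{-i\omega s}$, together with Eq.~(\ref{kernel}) and $q\leq1$. This gives
\[
\|\xi'(s)\widetilde\Psi(t)\|\leq CE(t)e^{-\nu s}+C\epsilon\sqrt\delta .
\]
So $\widetilde\Psi(t)$ satisfies Eq.~(\ref{hyp}) for $H'$, with $q_*=C[E(t)+\sqrt\delta]$ and $\sigma=C\epsilon\sqrt\delta$. By Eq.~(\ref{sw}), $\widetilde\Psi(t+\ell)$ differs from $e^{-iH'\ell}\widetilde\Psi(t)$ by at most $\ell\|W\|$. Therefore
\begin{equation}
\widetilde q(t+\ell)\leq C\,\frac{E(t)+\sqrt\delta}{\sqrt{1+\ell}}+C(1+\ell)\,\epsilon\sqrt\delta .
\label{key}
\end{equation}

We use this inequality twice. First, it implies Eq.~(\ref{step}) with $\Delta=\sqrt\delta$. Then Eq.~(\ref{iss}) proves Eq.~(\ref{resultB0}), and it shows that $E(t)\leq C\sqrt\delta$ for $t\geq(2r)^{-1}\ln(1/\delta)$. Second, we insert this bound into Eq.~(\ref{key}) with $\ell=\ln M$. Since $\epsilon\ln M\to0$, we obtain
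\begin{equation}
\widetilde q(t)=o(\sqrt\delta)\quad\text{for }t\geq t_s\equiv\frac{\ln(1/\delta)}{2r}+\ln M .
\end{equation}
Thus, to leading order, all of the leakage comes from the transformation $R$.

To evaluate it, we expand $\Psi=R^\dagger\widetilde\Psi$ and use $QA_\alpha^\dagger=A_\alpha^\dagger$ and $\|A_\alpha\widetilde\Psi\|\leq\widetilde q$. For $t\geq t_s$ this gives
\[
Q\Psi=\sum_\alpha A_\alpha^\dagger\phi_\alpha+o(\sqrt\delta),\qquad\phi_\alpha=B_\alpha[h_1]\widetilde\Psi .
\]
The anticommutation relations yield
\[
\Big\|\sum_\alpha A_\alpha^\dagger\phi_\alpha\Big\|^2=\sum_\alpha\|\phi_\alpha\|^2-\sum_{\alpha,\alpha'}\langle A_{\alpha'}\phi_\alpha,A_\alpha\phi_{\alpha'}\rangle .
\]
The last sum is $O(\delta\,\widetilde q^{\,2})$, because $A_{\alpha'}\phi_\alpha=-B_\alpha[h_1]A_{\alpha'}\widetilde\Psi$. Next, $\phi_\alpha=B_\alpha[h_1]\Psi(t)+O(\delta)$. Equations (\ref{eomB}) and (\ref{kernel}) then give
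\[
\|\phi_\alpha\|=\|\eta_\alpha(t)\|+o(\sqrt\delta),\qquad\eta_\alpha(t)=B_\alpha[h_1e^{-i\omega t}]\Omega ,
\]
since the memory term is $O(\sqrt\delta/M)$. Finally, $\|\eta_\alpha\|^2=\int h_1^2V^2f\,d\omega=\delta[1+o(1)]$, by the substitution $\omega=Mx$ and dominated convergence. This proves Eq.~(\ref{resultB}).

\subsection{Coherence inside the DFS}

Small leakage alone does not guarantee that superpositions survive. We therefore return to $F(t)$ in Eq.~(\ref{fdot}). Let $t_1=0$ if $\rho(0)$ is supported in $\mathcal{D}$, and $t_1=t_s$ otherwise. In both cases $E(t)=O(\sqrt\delta)$ for $t\geq t_1$.

Write $y=\eta+\widetilde y$ and $z=i\dot\eta+\widetilde z$. Since $i\dot\eta=B[h_0e^{-i\omega t}]\Omega$, we have $\widetilde z=\xi'(t)\Omega-i\,g*y$. This is $O(\sqrt\delta)$ by Eq.~(\ref{thermal}). By Eq.~(\ref{eomA}), $i\dot{\widetilde y}=[A,H_S](t)\Omega+\widetilde z$ is also $O(\sqrt\delta)$, as are $\eta$ and $\widetilde y$. In addition, $\|\dot{\mathsf X}\|\leq2\|H_I\|$. Hence Eq.~(\ref{fdot}) becomes
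\begin{align*}
\dot F&=-2\,\mathrm{Re}\langle\eta+\widetilde y,\mathsf X\dot\eta\rangle+O(\delta)\\
&=-\frac{d}{dt}\big[\langle\eta,\mathsf X\eta\rangle+2\,\mathrm{Re}\langle\widetilde y,\mathsf X\eta\rangle\big]+O(\delta).
\end{align*}
The bracket is itself $O(\delta)$, so $|F(t)-F(t_1)|\leq C\delta(1+t-t_1)$.

In particular, let the system start in any $\psi\in\mathcal{D}$ of definite parity, and put $\psi_t=e^{-iH_St}\psi$. The choice $X=|\psi\rangle\langle\psi|$ gives
\begin{equation}
\langle\psi_t|\rho(t)|\psi_t\rangle\geq1-C\delta(1+t)\qquad(t\geq0).
\label{resultC}
\end{equation}

In summary, the DFS is reached in a time $O(\ln M)$, and it protects superpositions for a time at least of order $M^{p+1}$. The interaction determines the subspace and the constants, but it does not affect the leading leakage.

\section{Optimality and physical realization}

\subsection{A lower bound for arbitrary control}

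One may hope to reduce the leakage by a different encoding, by adding levels, or by driving. To examine this, we allow any piecewise continuous, parity-even $H_S(t)$, which need not conserve $N_S$. The coupling to the reservoir stays fixed. The strength of the control at the contact is measured by
\[
\lambda=\sup_{t,\alpha}\|[H_S(t),A_\alpha]\| .
\]
Fix $t>0$ and put $\Lambda=\lambda+\gamma+1/t$. Let $\Pi$ be any parity-even system projector with $\Pi A_\alpha\Pi=0$ for all $\alpha$. This includes $P$. It also includes the projector on any subspace of definite parity, and hence every qubit encoding allowed by parity superselection.

We will prove that for every $u\in(0,1)$ there are constants $\mathcal{K}$ and $M_0$ such that
\begin{equation}
\varepsilon\equiv1-\mathrm{tr}[\Pi\rho(t)]\geq(1-u)\,m\,\delta(M)
\label{resultD}
\end{equation}
for every $M\geq\max(|\mu|,M_0,\mathcal{K}\Lambda)$. Here $\mathcal{K}$ depends only on $u$ and $p$, and $M_0$ only on $u$, $J$, $\beta$ and $m$. Neither depends on $N$, $H_S(t)$, $\Pi$ or $\rho(0)$.

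The idea is to test the system with wave packets of distant reservoir modes. Choose a real smooth function $\theta$ with compact support in $(-\infty,-1)$ and $\int\theta(x)dx/x=1$. Let $\hat\theta(\tau)=\int\theta(x)e^{-ix\tau}dx$ and $c_k=\int_0^\infty\tau^k|\hat\theta|d\tau$. Put $\theta_-(\omega)=\theta(\omega/M)$ and $\theta_+(\omega)=-\theta(-\omega/M)$. Both satisfy $i\int_0^\infty\hat\theta_\pm d\tau=\int\theta_\pm d\omega/\omega=1$. We define
\[
f_{\alpha\pm}=B_\alpha[\theta_\pm V^{-2}e^{-i\omega t}] .
\]
Equation (\ref{eomB}), which also holds with driving, gives
\begin{equation}
f_{\alpha\pm}=B_\alpha[\theta_\pm V^{-2}](t)+i\int_0^t\hat\theta_\pm(\tau)A_\alpha(t-\tau)\,d\tau .
\label{packet}
\end{equation}
The first term commutes with even system operators at time $t$ and anticommutes with odd ones. For an even system operator $Y$ with $\|Y\|\leq1$, we thus have $\|[Y(t),f_{\alpha\pm}]\|\leq2c_0$.

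Now let $X$ be an odd system operator with $\|X\|\leq1$. Equation (\ref{eomB}) with $h=e^{i\omega(t-s)}$ shows that $\|\{X(t),B_\alpha(s)\}\|\leq2\gamma$ for $s\leq t$. By Eq.~(\ref{eomA}), the function $s\mapsto\{X(t),A_\alpha(s)\}$ is then Lipschitz with constant $2(\lambda+\gamma)$. We replace it by its value at $s=t$ in Eq.~(\ref{packet}). We also extend the integral to infinity, using $1\leq\tau/t$ on the added range. This gives
\begin{equation}
\big\|\{X(t),f_{\alpha\pm}\}-\{X,A_\alpha\}(t)\big\|\leq2c_1\Lambda/M .
\label{response}
\end{equation}

To treat filled and empty modes together, we use an index $j$ with $2m$ values. The pair $(D_j,L_j)$ is either $(f_{\alpha-},A_\alpha)$ or $(f_{\alpha+}^\dagger,A_\alpha^\dagger)$. Then $\sum_jL_jL_j^\dagger=m$ and $\{D_i,D_j^\dagger\}=w_j\delta_{ij}$, where
\[
w_j\leq w\equiv\max_\pm\int\theta_\pm^2V^{-2}d\omega .
\]
Let $s_0>0$ be the distance of the support of $\theta$ from $-1$. Since $|\mu|\leq M$, the Fermi distribution gives
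\[
\|D_j^\dagger\Omega\|\leq\vartheta\equiv\sqrt w\,e^{-\beta s_0M/2}.
\]

Define $X_j=\Pi L_j$ and $T=\sum_jX_j^\dagger(t)D_j$. Since $\Pi L_j^\dagger\Pi=0$, we have $\Pi(t)T=0$, and therefore
\begin{equation}
|\langle T\Omega,\Omega\rangle|\leq\sqrt\varepsilon\,\|T\Omega\| .
\label{cs}
\end{equation}
On the left we write $D_j^\dagger X_j(t)=\{D_j^\dagger,X_j(t)\}-X_j(t)D_j^\dagger$. We then use Eq.~(\ref{response}), its adjoint, and
\[
\sum_j\{X_j,L_j^\dagger\}=m\Pi+\sum_jL_j^\dagger\Pi L_j\geq m\Pi .
\]
This yields $|\langle T\Omega,\Omega\rangle|\geq m(1-\varepsilon-4c_1\Lambda/M-2\vartheta)$.

On the right of Eq.~(\ref{cs}) we put $Y_{ij}=(X_iX_j^\dagger)(t)$ and use
\[
D_i^\dagger Y_{ij}D_j=w_j\delta_{ij}Y_{ij}-Y_{ij}D_jD_i^\dagger+[D_i^\dagger,Y_{ij}]D_j .
\]
Since $\sum_jY_{jj}=m\Pi(t)$, we get $\|T\Omega\|^2\leq mw+4m^2\sqrt w(\vartheta+2c_0)$. Together, these estimates give the explicit bound
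\begin{equation}
\varepsilon\geq\frac mw\,\frac{[1-\varepsilon-4c_1\Lambda/M-2\vartheta]_+^2}{1+4m(\vartheta+2c_0)/\sqrt w},
\label{floor}
\end{equation}
where $[x]_+=\max(x,0)$.

As $M\to\infty$, assumption (ii) gives $\vartheta\to0$, $w\to\infty$ and
\[
w\,\delta(M)\to\frac1{p+1}\int\theta^2|x|^pdx .
\]
The right side equals $1$ for $\theta=-(p+1)|x|^{-p-1}$ on $x<-1$, and admissible smooth functions come arbitrarily close to this value. We choose such a $\theta$, then $\mathcal{K}$ so that $4c_1/\mathcal{K}$ is small, and then $M_0$ large. If $\varepsilon\geq m\delta(M)$, there is nothing to prove. Otherwise $\varepsilon$ is negligible in the numerator of Eq.~(\ref{floor}), and Eq.~(\ref{resultD}) follows.

Two consequences are immediate. First, for large bias we may take $M=|\mu|$. The dark subspace, which attains Eq.~(\ref{resultB}), is then optimal to leading order among all encodings and all controls with $\lambda\ll|\mu|$.

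Second, $\rho(t)$ commutes with parity, so $\Pi$ may be chosen to project on a leading eigenvector of definite parity. Hence $\mathrm{tr}\rho(t)^2\leq1-(1-u)m\delta(M)$. An admissible $M$ always exists. Thus, at finite bias, the system is never exactly pure for $t>0$, and it does not become pure as $t\to\infty$.

\subsection{A protected spin qubit}

Consider two dots coupled symmetrically to one Lorentzian reservoir. Without spin we recover the model of Ref.~\cite{Xiong12}, to which an interdot interaction may now be added. Its DFS is spanned by the vacuum $|\mathsf v\rangle$ and the antisymmetric one-electron state $|-\rangle$. These have opposite parity and cannot form a qubit.

With spin, we take
\begin{equation}
H_S=\epsilon_0N_S+U_d\sum_{i=1,2}n_{i\uparrow}n_{i\downarrow}+U_d'\,n_1n_2 ,
\end{equation}
and $A_s=(a_{1s}+a_{2s})/\sqrt2$ for $s=\uparrow,\downarrow$. Let $b_s=(a_{1s}-a_{2s})/\sqrt2$. The common kernel of the $A_s$ is spanned by $|\mathsf v\rangle$, $b_\uparrow^\dagger|\mathsf v\rangle$, $b_\downarrow^\dagger|\mathsf v\rangle$ and $b_\uparrow^\dagger b_\downarrow^\dagger|\mathsf v\rangle$. The first three are eigenstates of $H_S$. The fourth is coupled to $A_\uparrow^\dagger A_\downarrow^\dagger|\mathsf v\rangle$ with matrix element $(U_d-U_d')/2$, so it is dark only if $U_d=U_d'$. Table~\ref{table} lists the resulting subspaces.

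\begin{table}[h]
\caption{The stabilized DFS of the double dot, and its leading leakage for a Lorentzian reservoir as $\mu\to-\infty$.}
\label{table}
\begin{center}
\begin{tabular}{|c|c|c|}\hline
model & $\dim\mathcal{D}$ & leakage\\\hline
spinless, any interaction & 2 & $\Gamma d^2/(6\pi|\mu|^3)$\\\hline
with spin, $U_d\neq U_d'$ & 3 & $\Gamma d^2/(3\pi|\mu|^3)$\\\hline
with spin, $U_d=U_d'$ & 4 & $\Gamma d^2/(3\pi|\mu|^3)$\\\hline
\end{tabular}
\end{center}
\end{table}

For all $U_d$ and $U_d'$, the states $b_\uparrow^\dagger|\mathsf v\rangle$ and $b_\downarrow^\dagger|\mathsf v\rangle$ form a qubit in $\mathcal{D}$. By Eq.~(\ref{resultC}), any superposition of them has infidelity at most $C(1+t)/|\mu|^3$. This holds even when $U_d\neq U_d'$, where the interaction couples the modes $b_s$ to the leaking modes $A_s$.

\section{Comparison to the Born-Markov prediction}

For the noninteracting spinless double dot, the Born-Markov gain and loss rates are proportional to $f(\epsilon_0)$ and $1-f(\epsilon_0)$ \cite{Xiong12}. They predict a stationary leakage $f(\epsilon_0)$, which is exponentially small in the bias and vanishes at zero temperature. Equations (\ref{resultB}) and (\ref{resultD}) show that the true leakage decays only as a power of the bias. It is caused by virtual tunneling out of the Fermi sea, and cooling does not remove it.

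The same model provides an independent check. Its stationary leakage is the long-time limit of the correlation Green function $v(t)$ of Ref.~\cite{Xiong12},
\begin{equation}
v(\infty)=\int\frac{d\omega}{2\pi}\frac{J(\omega)f(\omega)}{|\omega-\epsilon_0-\Sigma(\omega)|^2},
\end{equation}
with $\Sigma(\omega)=\Gamma d/[2(\omega-\epsilon_0+id)]$. For $\mu\to-\infty$, this is asymptotic to $\Gamma d^2/(6\pi|\mu|^3)$, in agreement with Table~\ref{table}. The stabilization conditions $v=0$ and $v=1$ of Ref.~\cite{Xiong12} should therefore be understood as infinite-bias limits.

Reference \cite{Xiong12} also found numerically that a narrow reservoir band allows stabilization at a smaller bias. Our result makes this quantitative and extends it to interacting systems. To reach a small leakage $\varepsilon$, one needs asymptotically
\begin{equation}
|\mu|\simeq\Big(\frac{m\Gamma d^2}{6\pi\varepsilon}\Big)^{1/3}.
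\end{equation}
At fixed $\Gamma$, the required bias thus falls as the $2/3$ power of the inverse memory time $d$.

\section{Conclusion}

We have determined the dynamically stabilized DFS of a finite interacting fermionic system coupled to a non-Markovian reservoir. For an empty reservoir, it is the subspace (\ref{dark}), and it attracts all states exponentially at any coupling strength. At large finite bias, the leakage is asymptotically $m\delta$ at all times after a logarithmic transient. Superpositions inside the DFS are preserved for times at least of order $1/\delta$. No encoding or bounded driving can reduce this leakage at leading order.

The proofs assume a common spectral density and chemical potential for all channels, and a coupling that stays switched on. We have not optimized the constants $C$ and $r$, nor shown that the coherence time in Eq.~(\ref{resultC}) is the longest possible. The case of simultaneous injection and extraction by two leads, where the particle balance no longer has a definite sign, is not covered here.

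\begin{thebibliography}{99}
\bibitem{Zurek82} W. H. Zurek, Phys. Rev. D \textbf{26}, 1862 (1982).
\bibitem{Zanardi97} P. Zanardi and M. Rasetti, Phys. Rev. Lett. \textbf{79}, 3306 (1997).
\bibitem{Lidar98} D. A. Lidar, I. L. Chuang, and K. B. Whaley, Phys. Rev. Lett. \textbf{81}, 2594 (1998).
\bibitem{Kwiat00} P. G. Kwiat \emph{et al.}, Science \textbf{290}, 498 (2000).
\bibitem{Kielpinski01} D. Kielpinski \emph{et al.}, Science \textbf{291}, 1013 (2001).
\bibitem{Michaelis06} B. Michaelis, C. Emary, and C. W. J. Beenakker, Europhys. Lett. \textbf{73}, 677 (2006).
\bibitem{Donarini19} A. Donarini \emph{et al.}, Nat. Commun. \textbf{10}, 381 (2019).
\bibitem{Karasik08} R. I. Karasik, K.-P. Marzlin, B. C. Sanders, and K. B. Whaley, Phys. Rev. A \textbf{77}, 052301 (2008).
\bibitem{Ticozzi08} F. Ticozzi and L. Viola, IEEE Trans. Autom. Control \textbf{53}, 2048 (2008).
\bibitem{Kraus08} B. Kraus \emph{et al.}, Phys. Rev. A \textbf{78}, 042307 (2008).
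\bibitem{Gurvitz96} S. A. Gurvitz and Ya. S. Prager, Phys. Rev. B \textbf{53}, 15932 (1996).
\bibitem{Xiong12} H.-N. Xiong, W.-M. Zhang, M. W.-Y. Tu, and D. Braun, Phys. Rev. A \textbf{86}, 032107 (2012); arXiv:1207.1538.
\bibitem{Tu08} M. W.-Y. Tu and W.-M. Zhang, Phys. Rev. B \textbf{78}, 235311 (2008).
\bibitem{Jin10} J. Jin, M. W.-Y. Tu, W.-M. Zhang, and Y. Yan, New J. Phys. \textbf{12}, 083013 (2010).
\bibitem{Zhang12} W.-M. Zhang, P.-Y. Lo, H.-N. Xiong, M. W.-Y. Tu, and F. Nori, Phys. Rev. Lett. \textbf{109}, 170402 (2012).
\bibitem{Zhang21} S. Zhang, D. Dong, and K. Liu, arXiv:2103.16749.
\bibitem{Zhang19} S. Zhang, K. Liu, D. Dong, X. Feng, and F. Pan, arXiv:1901.10088.
\bibitem{Ali26} A. Ali \emph{et al.}, arXiv:2606.27403.
\bibitem{Jaksic02} V. Jak\v{s}i\'c and C.-A. Pillet, Commun. Math. Phys. \textbf{226}, 131 (2002).
\bibitem{Cornean14} H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, Commun. Math. Phys. \textbf{331}, 261 (2014).
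\bibitem{Tuorila19} J. Tuorila, J. Stockburger, T. Ala-Nissila, J. Ankerhold, and M. M\"ott\"onen, arXiv:1901.06209.
\bibitem{Ortega26} C. Ortega-Taberner, E. O'Neill, and P. Eastham, arXiv:2603.09913; arXiv:2603.09914.
\bibitem{Araki64} H. Araki and W. Wyss, Helv. Phys. Acta \textbf{37}, 136 (1964).
\bibitem{Gripenberg90} G. Gripenberg, S.-O. Londen, and O. Staffans, \emph{Volterra Integral and Functional Equations} (Cambridge University Press, Cambridge, 1990).
\bibitem{Datko72} R. Datko, SIAM J. Math. Anal. \textbf{3}, 428 (1972).
\bibitem{Schrieffer66} J. R. Schrieffer and P. A. Wolff, Phys. Rev. \textbf{149}, 491 (1966).
\end{thebibliography}

\end{document}
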